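\documentclass[12pt]{report}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\allowdisplaybreaks

\title{Evolving Laws and the Brans-Dicke Theory:\\ Relaxation of the Vacuum Energy at Finite Newton's Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Brans-Dicke cosmologies in which the parameter $\omega$ evolves with the unimodular time $T_\Lambda$. It has been suggested that a varying $\omega$ could absorb the vacuum energy, but the simplest model was later found to exchange energy with the wrong sign. We first show that no law $\omega(T_\Lambda)$ can relax a dominant vacuum energy while Newton's constant $G$ stays finite and non-zero. We then show that the mechanism works when $\omega$ also depends on the scalar field. For an explicit law, we prove that every solution in an explicit region, which includes arbitrarily large vacuum energies, relaxes as $\rho_\Lambda\propto t^{-2}$ while $G$ converges and $\omega\to\infty$. If the matter speed of light evolves as well, matter can keep any prescribed fraction of the total density on a local attractor. Finally, we give a covariant version of the theory and show that its matter-free attractor is linearly stable against inhomogeneous perturbations.
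\end{abstract}

\tableofcontents

\chapter{Introduction}

In this chapter we introduce the two ingredients of this work: unimodular times and the Brans-Dicke theory. We then review how they have been connected to the Cosmological Constant problem. Section \ref{aims} summarises our results.

\section{Unimodular Gravity and Evolving Laws}

In the Henneaux-Teitelboim form of unimodular gravity \cite{HT}, the vacuum energy $\rho_\Lambda$ is a phase space variable. Its conjugate $T_\Lambda$ measures the four-volume of the Universe. Magueijo \cite{M} proposed that other constants of Nature may be given functions of this time, or of similar times. The Hamiltonian then depends on $T_\Lambda$, and $\rho_\Lambda$ is no longer conserved.

The resulting exchange of energy was worked out in minisuperspace (MSS) for General Relativity in \cite{M}, and for the Brans-Dicke theory \cite{BD} in \cite{B,BM}. It was extended to inhomogeneous spacetimes in \cite{Mach,Universe}, using a homogeneous lapse and giving up the local Hamiltonian constraint.

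\section{Brans-Dicke and the Cosmological Constant problem}

Bassani \cite{B} showed that, for $\omega=\omega(T_\Lambda)$,
\begin{equation}
\dot\rho_\Lambda=\frac{\dot\phi^2}{\phi}\,\dot\omega, \label{old}
\end{equation}
and suggested that the variation of $\omega$ might absorb the vacuum energy. This would explain together why $\rho_\Lambda$ is small and why $\omega$ is large. Bassani and Magueijo \cite{BM} then pointed out two defects of \eqref{old}: the sign is wrong, and the right hand side lacks a factor of $\rho_\Lambda$. They left open whether a modified theory could succeed. To our knowledge none has been given.

The relaxation of the vacuum energy has a long history in other settings \cite{W}. A non-minimally coupled scalar reduces the curvature, but it also sends $G$ to zero \cite{Dolgov,Ford}; see \cite{Bisabr} for recent bounds on conformal relaxation. Other proposals use vector fields \cite{EK}, Horndeski terms \cite{Fab}, a curvature-dependent kinetic term \cite{MR}, or global constraints \cite{KP,KMP}. In unimodular theories, a decaying vacuum is usually obtained by adding a dissipation or diffusion term to the equations of motion \cite{Kl,GPC}. The mechanism below follows from an action, and it uses only the fields of \cite{B}.

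\section{Overview and Aims}\label{aims}

Our aim is to settle the question left open in \cite{B,BM}. We obtain four results.
\begin{enumerate}
\item For an arbitrary law $\omega(T_\Lambda)$, monotonic or not, a dominant vacuum energy cannot relax at finite $G$ (Result \ref{r1}).
\item For an explicit law $\omega(\phi,T_\Lambda)$ it does relax, however large it is initially (Result \ref{r2}). This is our main result. At late times
\begin{equation}
\dot\rho_\Lambda\simeq-\,\mathrm{const}\times\rho_\Lambda\,\frac{\dot\omega}{\omega},
\end{equation}
with a positive constant, so that both defects of \eqref{old} are removed.
\item If the matter speed of light also evolves, the relaxation need not empty the Universe (Result \ref{r3}).
\item The theory has a covariant form which keeps the local Hamiltonian constraint, and in which the attractor of Result \ref{r2} has neither ghosts nor gradient instabilities for a range of the parameters (Result \ref{r4}).
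\end{enumerate}

The new ingredient is the use of $\phi$ as a second clock. A dependence $\omega(\phi)$ is standard in scalar-tensor gravity \cite{Wagoner}, where it can drive the theory towards General Relativity \cite{DN}. A scalar field was also considered as a clock in Section V C of \cite{M}. What matters here is the joint dependence on $\phi$ and $T_\Lambda$, which lets the field lock on to the unimodular time.

Chapter 2 rewrites the equations of \cite{B,BM} in suitable variables. Chapter 3 contains the new results, and Chapter 4 discusses their limits.

\chapter{Varying Constants: Developments}

In this chapter we reduce the action to a Lagrangian in unimodular time and derive its equations of motion. We then put them in dimensionless form. The law $\omega(\phi,T_\Lambda)>0$ is left arbitrary throughout.

\section{Brans-Dicke in MSS}

We start from the action of \cite{B} for a spatially flat Universe, with $\alpha_3=1$. Writing $\tau=-T_\Lambda$ and dropping a total derivative, it reads
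\begin{equation}
S=V_c\int dt\left[\phi\,\dot b a^2+\dot\phi\,\pi_\phi+\phi Nab^2-Na^3(\rho_\Lambda+\rho_m)-\frac{N\phi\,\pi_\phi^2}{4\omega a^3}+\rho_\Lambda\dot\tau\right]. \label{action}
\end{equation}
Here $\phi=3/(8\pi G)$, and the conventional Brans-Dicke parameter is $6\omega-3/2$. Matter is a sum of fluids,
\begin{equation}
\rho_m=\sum_i\rho_i,\qquad \rho_i=m_i\,a^{-3(1+w_i)},\qquad p_m=\sum_i w_i\rho_i,
\end{equation}
with constants $m_i\ge0$ and $0\le w_i\le 1/3$. Any constant term in the matter Lagrangian is absorbed into $\rho_\Lambda$, which is therefore the total vacuum energy.

Varying $b$, $\pi_\phi$ and $\rho_\Lambda$ gives
\begin{equation}
Nb=\dot a+\frac{a\dot\phi}{2\phi},\qquad \pi_\phi=\frac{2\omega a^3\dot\phi}{N\phi},\qquad \dot\tau=Na^3 .
\end{equation}
We use these to eliminate $b$, $\pi_\phi$ and $N$, and we take $\tau$ as the time variable. With
\begin{equation}
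A=\ln(a^3\phi^{3/2}),\quad f=\ln\phi,\quad x=\frac{dA}{d\tau},\quad y=\frac{df}{d\tau},\quad Q=\phi a^6=e^{2A-2f},
\end{equation}
the Lagrangian becomes
\begin{equation}
\mathcal L=Q\left(-\frac{x^2}{9}+\omega y^2\right)-\rho_m . \label{lag}
\end{equation}
From now on, $t$ and dots refer to proper time. The Hamiltonian constraint fixes the vacuum energy through
\begin{equation}
\rho=\rho_\Lambda+K+\rho_m,\qquad \rho:=\frac{Qx^2}{9}=\frac{\phi b^2}{a^2},\qquad K:=Q\omega y^2=\frac{\omega\dot\phi^2}{\phi}. \label{constraint}
\end{equation}
We write $\Omega_\Lambda$, $\Omega_K$, $\Omega_m$ and $\Omega_i$ for the corresponding fractions of $\rho$.

\section{The Equations of Motion and Energy Conservation}

Let $Y=Qx$ and $\Pi=2Q\omega y$. The Euler-Lagrange equations of \eqref{lag} are
\begin{align}
\frac{dY}{d\tau}&=9(\rho-K)-\tfrac92(\rho_m+p_m)=9\rho_\Lambda+\tfrac92(\rho_m-p_m), \label{Y}\\
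\frac{d\Pi}{d\tau}&=2\rho_\Lambda+\tfrac12(\rho_m-3p_m)+K\,\partial_f\ln\omega . \label{Pi}
\end{align}
Using $\rho=Y^2/(9Q)$ and \eqref{Y}, we also find
\begin{equation}
\frac{d\rho}{d\tau}=2\rho y-2xK-x(\rho_m+p_m),\qquad
\frac{d\rho_i}{d\tau}=-(1+w_i)\left(x-\tfrac32y\right)\rho_i . \label{rhos}
\end{equation}
By \eqref{constraint}, the energy function of \eqref{lag} equals $-\rho_\Lambda$. Therefore
\begin{equation}
\frac{d\rho_\Lambda}{d\tau}=K\,\partial_\tau\ln\omega , \label{exchange}
\end{equation}
which generalises \eqref{old}. Only the partial derivative at fixed $\phi$ appears. The vacuum can thus lose energy while $\omega$ grows along the solution.

\section{Dimensionless variables}

For $\tau>0$, let a prime denote the derivative with respect to $u=\ln\tau$. We define
\begin{gather}
s=\tau x,\qquad \gamma=2s-1,\qquad R=3\tau\sqrt\omega\,y,\qquad \epsilon=\frac1{3\sqrt\omega},\qquad \kappa=-\tfrac12\,\partial_u\ln\omega,\\
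\mu=\frac{s^2}{2}\sum_i(1+w_i)\Omega_i,\qquad \Sigma=s^2+R^2-\tfrac32\mu .
\end{gather}
Then $f'=\epsilon R$, $\Omega_K=R^2/s^2$ and $\rho=Qs^2/(9\tau^2)$. We now differentiate $s=\tau Y/Q$ and $R=9\epsilon\tau\Pi/(2Q)$, using
\[
(\ln Q)'=2s-2\epsilon R,\qquad (\ln\omega)'=-2\kappa+\epsilon R\,\partial_f\ln\omega .
\]
The terms in $\partial_f\ln\omega$ cancel, and \eqref{Y}--\eqref{rhos} give
\begin{align}
s'&=s-s^2-R^2-\mu+2\epsilon Rs, \label{s}\\
R'&=(\kappa-\gamma)R+\epsilon\Sigma, \label{R}\\
\Omega_i'&=\Omega_i\left[-(1+w_i)s+\tfrac12(3w_i-1)\epsilon R+\frac{2(R^2+\mu)}{s}\right]. \label{Om}
\end{align}
The overall size of $\rho$ has dropped out of these equations.

\chapter{Brans-Dicke and Vacuum Relaxation}

In this chapter we go through the scenarios in order of increasing generality. Section \ref{one} rules out a single clock, and section \ref{two} shows that two clocks are enough. Section \ref{matter} adds an evolving matter parameter. Finally, section \ref{cov} goes beyond minisuperspace.

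\section{One Clock: $\omega=\omega(T_\Lambda)$}\label{one}

Equation \eqref{old} excludes an increasing $\omega(\tau)$, but a decreasing or oscillating law might still drain the vacuum. We therefore allow any positive $C^1$ function $\omega(\tau)$. We assume that $b>0$ at a time $\tau_1$ and that $\rho_\Lambda\ge0$ afterwards. A subscript $1$ denotes values at $\tau_1$.

The last term of \eqref{Pi} is now absent, so \eqref{Y} and \eqref{Pi} imply
\begin{equation}
0\le 9\frac{d\Pi}{d\tau}\le2\frac{dY}{d\tau}.
\end{equation}
Hence $Y\ge Y_1>0$ and $-9|\Pi_1|\le 2Y-9\Pi\le 2Y+9|\Pi_1|$. Since $9|\Pi|/Y=6\sqrt{\omega\Omega_K}$, we get
\begin{equation}
\left|2-\frac{9\Pi}{Y}\right|\le C_0-2,\qquad C_0:=4+6\sqrt{\omega_1\Omega_{K,1}} .
\end{equation}
Now let $D=\rho_\Lambda+K=\rho-\rho_m$. Using $2xK=9\rho y\Pi/Y$ in \eqref{rhos}, and $\tfrac32(\rho_m+p_m)\le2\rho$, we obtain
\begin{equation}
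\frac{dD}{d\tau}=y\left[\rho\left(2-\frac{9\Pi}{Y}\right)-\tfrac32(\rho_m+p_m)\right]\ge-C_0|y|\,(D+\rho_m).
\end{equation}
Let $\Delta=\int_{\tau_1}^\tau|y|\,d\tau$ be the total variation of $\ln G$. Since $x>0$, equation \eqref{rhos} gives $\rho_m\le\rho_{m,1}e^{2\Delta}$. Therefore
\[
\frac{d}{d\tau}\left(e^{C_0\Delta}D\right)\ge-C_0\,\rho_{m,1}\,e^{(C_0+2)\Delta}\frac{d\Delta}{d\tau},
\]
and integrating we arrive at the following bound.

\begin{result}\label{r1}
For every law $\omega(T_\Lambda)>0$, and for as long as $\rho_\Lambda\ge0$,
\begin{equation}
\rho_\Lambda+K\ \ge\ e^{-C_0\Delta}\left[(\rho_\Lambda+K)_1-\rho_{m,1}\left(e^{(C_0+2)\Delta}-1\right)\right].
\end{equation}
\end{result}

Since $\Pi$ is non-decreasing, $\phi$ has at most one turning point, and so $\Delta\le2\ln(G_{\max}/G_{\min})$. Without matter, the density is thus bounded away from zero whenever $G$ stays between two positive values. The same holds with matter, provided that the vacuum dominates enough for the bracket to be positive. No choice of the function $\omega(T_\Lambda)$ can avoid this.

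\section{Two Clocks: $\omega=\omega(\phi,T_\Lambda)$}\label{two}

\subsection{The Equations of Motion}

We now consider, for $0<\phi<\phi_\infty$ and $\tau>0$, the law
\begin{equation}
\boxed{\ \omega=\frac{\eta^2}{9n^2\,\psi^2(1+\chi)^2},\qquad \psi=\ln\frac{\phi_\infty}{\phi},\qquad \chi=\psi\left(\frac{\tau}{\tau_0}\right)^n\ } \label{law}
\end{equation}
with positive constants $\phi_\infty$, $\tau_0$, $\eta$ and $n>1$. None of them is related to the vacuum energy. Setting
\begin{equation}
v=\frac1{1+\chi}\in(0,1),\qquad r=\frac R\eta,
\end{equation}
we have $\kappa=n(1-v)$, $\epsilon=n\psi/(\eta v)$ and $\psi'=-\epsilon R=-n\psi r/v$. It follows that
\begin{equation}
v'=\kappa\,(r-v),\qquad \frac{\epsilon'}{\epsilon}=\kappa-\frac{n(2-v)\,r}{v}. \label{veps}
\end{equation}
Together with \eqref{s}--\eqref{Om}, these equations form an autonomous system.

This system has a fixed point with $\epsilon=\Omega_i=0$, $r=v=v_*$ and $s=s_*=(1+\gamma_*)/2$, where
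\begin{equation}
\gamma_*=n(1-v_*),\qquad 1-\gamma_*^2=4\eta^2v_*^2 . \label{fp}
\end{equation}
These conditions give $\eta=\sqrt{1-\gamma_*^2}\,/\,[2(1-\gamma_*/n)]$, whose logarithmic derivative is
\[
\frac{1-n\gamma_*}{(1-\gamma_*^2)(n-\gamma_*)} .
\]
So for each $0<\eta<n/(2\sqrt{n^2-1})$ there is exactly one solution with $1/n<\gamma_*<1$. We always mean this one. At the fixed point $\chi$ is constant, which expresses the locking of the two clocks.

In the next three subsections we take
\begin{equation}
n\ge2,\qquad 0<\eta\le\frac1{100\,n}, \label{params}
\end{equation}
and initial data satisfying
\begin{equation}
\dot\phi\ge0,\qquad \omega\ge9,\qquad \Omega_m\le\tfrac12,\qquad \Omega_K\le\tfrac19,\qquad s\ge\tfrac23 . \label{data}
\end{equation}
The numbers are chosen for convenience. Note that $\eta\le1/200$, so $\gamma_*>0.99$ and $v_*\ge1/2$.

\subsection{The trapping region}\label{trap}

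We first show that the solution exists for all later $u$, and that it satisfies
\begin{equation}
R\ge0,\qquad s\ge\tfrac23,\qquad \Omega_m\le\tfrac12,\qquad \Omega_K<\tfrac18,\qquad \epsilon<\tfrac17 . \label{region}
\end{equation}
Consider the maximal interval on which the last two inequalities hold. It is non-empty, because initially $\Omega_K\le1/9$ and $\epsilon\le1/9$.

\emph{The first three inequalities.} While they hold, we have $\mu\le s^2/3$, and so
\begin{equation}
\tfrac12s^2\le\Sigma\le\tfrac98s^2,\qquad \frac{s'}{s}\ge1-\frac{35}{24}s . \label{basic}
\end{equation}
Thus $R'=\epsilon\Sigma>0$ at $R=0$, and $s'>0$ at $s=2/3$. Summing \eqref{Om} over $i$, and using $w_i\le1/3$ and $2\mu/s\ge s\,\Omega_m$, we get
\begin{equation}
\Omega_m'\le-s\,\Omega_m(1-\Omega_m-2\Omega_K)\le-\tfrac16\Omega_m . \label{mdecay}
\end{equation}
The flow points strictly inwards on all three boundaries, so these inequalities persist on the whole interval.

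\emph{The coupling $\epsilon$.} From \eqref{veps} we have $\epsilon'\le n\epsilon(1-R/\eta)$. If $\epsilon\ge1/9$ and $R\le\eta$, then \eqref{R} and $0<\gamma\le s^2$ give
\[
R'\ge s^2\left(\tfrac12\epsilon-\eta\right)\ge\tfrac49\left(\tfrac12-\tfrac9{200}\right)\epsilon\ge\tfrac15\epsilon .
\]
The function
\[
\epsilon+\frac{5n}{2\eta}\,\big[\max(\eta-R,0)\big]^2
\]
is therefore non-increasing whenever $\epsilon\ge1/9$. Comparing with the last time at which $\epsilon=1/9$, we conclude that
\begin{equation}
\epsilon\le\tfrac19+\tfrac52n\eta\le\tfrac19+\tfrac1{40}<\tfrac17 . \label{epsb}
\end{equation}

\emph{The kinetic fraction.} Let $J=R(R-2\eta v)$. Equations \eqref{R} and \eqref{veps} give an identity from which $\kappa$ cancels:
\begin{equation}
J'=2(R-\eta v)(\epsilon\Sigma-\gamma R).
\end{equation}
Suppose that $J/s^2\ge1/9$. Then $R\ge s/3$, $R>2\eta v$ and $0<J\le R(R-\eta v)$. By \eqref{basic}, $-s'/s\le\tfrac32s-1$, and this upper bound is non-negative. Hence
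\begin{equation}
s^2\left(\frac J{s^2}\right)'\le2(R-\eta v)\left(\epsilon\Sigma-\tfrac12sR\right)\le2(R-\eta v)\,s^2\left(\tfrac9{56}-\tfrac16\right)<0 .
\end{equation}
Initially $J\le R^2\le s^2/9$, so $J\le s^2/9$ throughout. Solving for $R$, we get $R\le s/3+2\eta$, and thus
\begin{equation}
\sqrt{\Omega_K}\le\tfrac13+3\eta<\tfrac1{\sqrt8}. \label{Kb}
\end{equation}

The bounds \eqref{epsb} and \eqref{Kb} show that the last two inequalities in \eqref{region} are never saturated. Moreover, \eqref{s} gives
\[
s'\le s-(1-\epsilon^2)s^2\le s\left(1-\tfrac{48}{49}s\right).
\]
So $s$ and $R$ are bounded, and $s\le1.1$ eventually. Finally, $-nv\le v'\le n(1-v)r$, so $v$ cannot reach $0$ or $1$ at finite $u$. By \eqref{veps}, $\epsilon$ and $\psi=\eta\epsilon v/n$ cannot vanish at finite $u$ either. The solution therefore continues for all $u$ inside \eqref{region}.

\subsection{Convergence to the fixed point}

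Choose $u_1$, later than the initial time, such that $s\le1.1$ for $u\ge u_1$. From then on $1/3\le\gamma\le1.2$ and $0<R<0.39$.

We begin with the terms in $\epsilon$ and $\mu$. Equations \eqref{R} and \eqref{veps} give
\[
\left(\ln\frac\epsilon R\right)'\le\gamma-\Sigma\,\frac\epsilon R\le1.2-\frac29\,\frac\epsilon R ,
\]
so $\epsilon/R$ is bounded. Since $\psi'=-\epsilon R$ and $\psi>0$, the integral $\int\epsilon R\,du$ is finite. It follows that $\int\epsilon^2du$ is finite. By \eqref{mdecay}, $\mu$ decays exponentially. Hence both
\[
F_1=4\epsilon Rs-2\mu\qquad\text{and}\qquad F_2=\epsilon\Sigma/\eta\ge0
\]
are square integrable on $[u_1,\infty)$.

Now let $e_1=v-v_*$, $e_2=r-v_*$ and $e_3=\gamma-\gamma_*$. Using \eqref{fp} and $\kappa-\gamma=-ne_1-e_3$, the exact equations are
\begin{align}
e_1'&=n(1-v)(e_2-e_1), \label{e1}\\
e_2'&=-r\,(ne_1+e_3)+F_2, \label{e2}\\
e_3'&=-\tfrac12(\gamma+\gamma_*)\,e_3-2\eta^2(r+v_*)\,e_2+F_1 . \label{e3}
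\end{align}
Subtracting \eqref{e1} from \eqref{e2} gives
\begin{equation}
(e_2-e_1)'=-\gamma\,(e_2-e_1)-v\,(ne_1+e_3)+F_2 . \label{diff}
\end{equation}
If $e_3$ and $F_2$ are dropped, $1-v$ and $r$ obey the Lotka-Volterra equations with logistic prey. We borrow the classical Lyapunov function of that system \cite{Goh},
\begin{equation}
L=e_2-v_*\ln\frac r{v_*}+\int_{v_*}^v\frac{\bar v-v_*}{1-\bar v}\,d\bar v\ \ge0 .
\end{equation}
Along the full equations it satisfies
\begin{equation}
L'=-ne_1^2-e_2e_3+\frac{e_2}{r}F_2\le-ne_1^2+|e_2||e_3|+2|e_2|F_2 . \label{L}
\end{equation}
Here we have used that $e_2/r$ is negative for $r<v_*$, and is at most $2e_2$ otherwise.

It remains to control the term $e_2e_3$, which describes the reaction of the geometry. Let $\|\cdot\|$ be the $L^2$ norm on $[u_1,U]$, and let $C$ denote constants independent of $U$. If $\Xi'=-c\,\Xi+F$ with $c(u)\ge c_0>0$, variation of constants and Young's inequality give
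\[
\|\Xi\|\le\frac{\|F\|}{c_0}+\frac{|\Xi(u_1)|}{\sqrt{2c_0}} .
\]
In \eqref{e3} we may take $c_0=0.66$, and we have $2\eta^2(r+v_*)\le0.8\,\eta$. In \eqref{diff} we may take $c_0=1/3$. Thus
\begin{equation}
\|e_3\|\le2\eta\|e_2\|+C,\qquad \|e_2-e_1\|\le3n\|e_1\|+3\|e_3\|+C .
\end{equation}
Combining the two gives $(1-6\eta)\|e_2\|\le(3n+1)\|e_1\|+C$, and so $\|e_2\|\le4n\|e_1\|+C$. Integrating \eqref{L}, we finally obtain
\begin{equation}
n\|e_1\|^2\le2\eta\|e_2\|^2+C\|e_2\|+C\le32\,n^2\eta\,\|e_1\|^2+C\|e_1\|+C .
\end{equation}
Since $32\,n\eta<1$, the norm $\|e_1\|$ is bounded independently of $U$, and so are $\|e_2\|$ and $\|e_3\|$. The three functions are therefore square integrable on $[u_1,\infty)$. Their derivatives are bounded by \eqref{e1}--\eqref{e3}, so they tend to zero.

\subsection{The late Universe}\label{late}

Since $v\to v_*$, the variable $\chi$ tends to a positive constant. Hence $\psi\propto\tau^{-n}$ and $\omega\propto\tau^{2n}$ asymptotically. In particular, $\phi\to\phi_\infty$ and $\epsilon\to0$.

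To return to proper time, let $\ell=dt/du=\tau/a^3$. We have
\[
\frac{\ell'}{\ell}=1-s+\tfrac32\epsilon R\ \to\ 1-s_*>0 .
\]
So $t\to\infty$, and $t/\ell\to1/(1-s_*)$ by l'H\^opital's rule. The expansion rate and the total density are
\[
\frac{\dot a}{a}=\frac{s-\tfrac32\epsilon R}{3\ell},\qquad \rho=\frac{\phi s^2}{9\ell^2}.
\]
By \eqref{fp}, $\Omega_K\to(1-s_*)/s_*$, and therefore $\Omega_\Lambda\to\gamma_*/s_*$. Equation \eqref{exchange} reads $\rho_\Lambda'=-2\kappa K$, so $(\ln\rho_\Lambda)'\to-2(1-s_*)$. Lastly, \eqref{veps} gives $(\ln\omega)'\to2n$. We have proved our main result.

\begin{result}\label{r2}
Take the law \eqref{law} with parameters \eqref{params}. Every solution with initial data \eqref{data} expands for an infinite proper time, with $\rho_\Lambda$ positive and non-increasing. As $t\to\infty$,
\begin{gather}
t^2\rho_\Lambda\to\frac{\phi_\infty\,s_*(2s_*-1)}{9(1-s_*)^2},\qquad \frac{t\dot a}{a}\to\frac{s_*}{3(1-s_*)},\\
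G\to\frac3{8\pi\phi_\infty},\qquad \omega\to\infty,\qquad \frac{d\ln\rho_\Lambda}{d\ln\omega}\to-\frac{1-s_*}{n}.
\end{gather}
These limits do not depend on the initial data.
\end{result}

The conditions \eqref{data} place no upper bound on the vacuum energy. Indeed, fix any initial $\tau$, $a$, $\rho_i$, $\phi$ and $\dot\phi\ge0$ with $\omega\ge9$. Then \eqref{data} holds for every
\begin{equation}
\rho_\Lambda\ge\max\left(2\rho_m,\ 9K,\ \frac{4\phi a^6}{81\tau^2}\right).
\end{equation}
The condition $\omega\ge9$ does require $\phi$ to start near $\phi_\infty$, with $\psi\le\eta/(9n)$, but it does not involve $\rho_\Lambda$. Since $\psi$ decreases, $G$ changes by less than $0.03\%$ over the whole evolution. The contrast with Result \ref{r1} is thus as strong as it could be.

The final state resembles the power-law attractor of a scalar with an exponential potential \cite{CLW}. In that case a constant added to the potential destroys the attractor. Here such a constant only changes the initial value of $\rho_\Lambda$.

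\subsection{Other values of the parameters}\label{other}

For all $n>1$ and $0<\eta<n/(2\sqrt{n^2-1})$ we can still establish local stability. At the fixed point, the linearised equations for $\epsilon$ and $\Omega_i$ decouple, with eigenvalues $-n$ and $2-(3+w_i)s_*$. Linearising \eqref{e1}--\eqref{e3} and using \eqref{fp}, the remaining eigenvalues are the roots of
\begin{equation}
(\lambda+\gamma_*)\left(\lambda^2+\gamma_*\lambda+n\gamma_*-1\right)=0 .
\end{equation}
They have negative real parts because $n\gamma_*>1$. The fixed point is therefore an attractor whenever $(3+w_i)s_*>2$ for all the fluids present.

In the presence of dust and radiation, any expansion law $a\propto t^p$ with $p>2/3$ can be obtained in this way. As the system does not contain the scale of $\rho$, the basin again includes vacuum energies of every magnitude.

\section{Two Clocks: $\omega=\omega(\phi,T_\Lambda)$ and $c_m^2=c_m^2(\phi,T_\Lambda)$}\label{matter}

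In the previous scenario, matter is conserved and $\Omega_m\to0$. According to \cite{M,B}, a matter parameter which depends on a gravitational clock allows matter to exchange energy. We now use this effect to keep $\Omega_m$ finite. We retain \eqref{law} and take a single dust component with
\begin{equation}
\rho_m=\frac{m\,c_m^2}{a^3},\qquad c_m^2\propto\tau^{\,q}\left(1+\frac1\chi\right)^{\beta/n}. \label{cm}
\end{equation}
Equation \eqref{Y} is unchanged, while \eqref{Pi} gains the term $-\rho_m\partial_f\ln c_m^2=-\rho_m\beta/(\eta\epsilon)$. So \eqref{s} and \eqref{veps} still hold, and with $\mu=\Omega_ms^2/2$ we find
\begin{align}
R'&=(\kappa-\gamma)R+\epsilon\Sigma-\frac{\beta\mu}{\eta},\\
\mu'&=\mu\left[2+q-3s+\beta(r-v)+\tfrac72\epsilon R\right].
\end{align}

Choose any positive fractions with $\Omega_m+\Omega_K+\Omega_\Lambda=1$, and set
\begin{equation}
s=\frac1{1+\Omega_K+\Omega_m/2},\qquad R=s\sqrt{\Omega_K},\qquad \theta=\frac{\mu}{R^2}=\frac{\Omega_m}{2\Omega_K}. \label{target}
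\end{equation}
Then $0<\gamma<1$. Writing $h=n/2-\gamma$, we take the parameters of the law to be
\begin{equation}
\eta=2R,\qquad q=3s-2,\qquad \beta=\frac{2h}{\theta}. \label{choice}
\end{equation}
Substitution shows that \eqref{target}, with $r=v=1/2$, $\kappa=n/2$ and $\epsilon=0$, is a fixed point.

The $\epsilon$ direction again has eigenvalue $-n$. For the other four directions we define $\xi_1$ and $\xi_2$ by
\[
\delta v=\kappa\,\xi_1,\qquad \frac{\delta\mu}{\mu}=\beta\xi_1-3\xi_2 .
\]
The linearised equations for $v$ and $\mu$ give $\delta r=\xi_1'+\kappa\xi_1$ and $\delta s=\xi_2'$. For modes proportional to $e^{\lambda u}$, the equations for $R$ and $s$ then become
\begin{align}
(Z+B)\,\xi_1+\left(\lambda-\tfrac32h\right)\xi_2&=0,\\
4R^2\left(\lambda+\kappa+\tfrac12h\right)\xi_1+(Z-3\mu)\,\xi_2&=0,
\end{align}
where $Z=\lambda(\lambda+\gamma)$ and $B=\kappa\gamma+h^2/\theta$. Since $\kappa-h=\gamma$, the determinant depends on $\lambda$ only through $Z$:
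\begin{equation}
Z^2+(B-3\mu-4R^2)\,Z+3R^2\kappa\,(2h-\theta\gamma)=0 .
\end{equation}
As $n\to\infty$, the linear coefficient grows like $n^2/(4\theta)$ and the constant term like $3R^2n^2/2$. For large $n$ both are positive, and so is the discriminant. The two roots $Z$ are then real and negative. For each of them, both solutions of $\lambda^2+\gamma\lambda-Z=0$ have negative real part. The argument of subsection \ref{late} now applies unchanged.

\begin{result}\label{r3}
For any positive $\Omega_m$, $\Omega_K$ and $\Omega_\Lambda$ with unit sum, and all sufficiently large $n$, the laws \eqref{law} and \eqref{cm} with parameters \eqref{choice} have an asymptotically stable state with these density fractions. Solutions approaching it have $\omega\to\infty$, $G\to3/(8\pi\phi_\infty)$ and
\[
t^2\rho_\Lambda\to\frac{\phi_\infty\,\Omega_\Lambda\,s^2}{9(1-s)^2}.
\]
\end{result}

Two cases are worth noting. Taking $\Omega_m=0.3$ and a small $\Omega_K$ gives an accelerating attractor, in which the decaying vacuum feeds the matter. Taking $\Omega_K=\Omega_\Lambda$ gives $s=2/3$ and $q=0$. The Universe then expands as $t^{2/3}$, the parameter $c_m$ tends to a constant, and $\Omega_m$ can be as close to one as we wish.

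\section{Beyond Minisuperspace}\label{cov}

We finally ask whether the attractor survives inhomogeneous perturbations. This requires an extension of \eqref{action}. The extension in \cite{Mach,Universe} has a homogeneous lapse. Here we leave the lapse free, and label the leaves of the foliation by a scalar $\sigma$ with timelike gradient, as is done in khronon theories \cite{BPS}. Variables defined on the space of leaves also appear in \cite{KMP}.

On compact spatial sections, and without matter, we take
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac\phi6\,\mathcal R+\left(\omega(\phi,\sigma)-\tfrac14\right)X-\rho_\Lambda(\sigma)\right]+V_c\int d\tau\,\rho_\Lambda(\tau), \label{covaction}
\end{equation}
where $\mathcal R$ is the Ricci scalar and $X=-g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi/\phi$. The function of one variable $\rho_\Lambda(\cdot)$ is varied together with the fields. For homogeneous fields, with $\sigma=\tau(t)$, this is the second order form of \eqref{action}.

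Varying the metric gives all ten field equations, including the local Hamiltonian constraint. Varying $\rho_\Lambda(\cdot)$ and $\sigma$ gives
\begin{equation}
\int d^4x\sqrt{-g}\;\delta(\sigma-\tau)=V_c,\qquad \frac{d\rho_\Lambda}{d\sigma}=X\,\partial_\sigma\omega . \label{local}
\end{equation}
The first equation makes $\sigma$ the unimodular time. The second is \eqref{exchange}, which now holds at every point.

At linear order, the first equation and the perturbation of the function $\rho_\Lambda(\cdot)$ involve only the homogeneous mode. For non-zero wavenumbers we may therefore hold $\rho_\Lambda(\cdot)$ at its background form. The field $\sigma$ is then auxiliary. Eliminating it through \eqref{local} gives a function $P(\phi,X)=\omega X-\rho_\Lambda$ with
\begin{equation}
P_X=\omega,\qquad P_{XX}=\frac{(\partial_\sigma\omega)^2}{d^2\rho_\Lambda/d\sigma^2-X\,\partial_\sigma^2\omega},
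\end{equation}
provided that the denominator does not vanish. In terms of the metric $\phi g_{\mu\nu}/\phi_\infty$, the theory is Einstein gravity with a k-essence field. This rescaling does not affect the sound speed $c_s^2=P_X/(P_X+2XP_{XX})$.

To evaluate the denominator, we differentiate the second equation in \eqref{local} along the background. This gives
\[
\frac{d^2\rho_\Lambda}{d\sigma^2}-X\partial_\sigma^2\omega=\frac{X\,\partial_\sigma\omega}{\tau}\,\mathcal D,\qquad \mathcal D=(\ln X)'+\epsilon R\,\partial_f\ln|\partial_\sigma\omega| ,
\]
so that $2XP_{XX}/P_X=-4\kappa/\mathcal D$. We now use $\partial_\sigma\omega=-2\kappa\omega/\sigma$, $\epsilon R\,\partial_f\ln\kappa=-nr$ and $K=\omega X=QR^2/(9\tau^2)$. With \eqref{R}, they give
\[
\mathcal D=(\ln K)'+2\kappa-nr=4\kappa-M,\qquad M=2s+nr+2\epsilon R-\frac{2\epsilon\Sigma}{R}.
\]
At the fixed point $M=n+1$, and therefore
\begin{equation}
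c_s^2=1-\frac{4\kappa}{M}\ \longrightarrow\ 1-\frac{4\gamma_*}{n+1}. \label{cs}
\end{equation}
For $n\ge3$ this limit lies strictly between $0$ and $1$. In particular $\mathcal D\neq0$ at late times, which justifies the elimination of $\sigma$.

Garriga and Mukhanov \cite{GM} showed that the only scalar perturbation of Einstein gravity with k-essence is the curvature perturbation $\zeta$, with quadratic action
\[
\frac12\int d\tilde t\,d^3x\;z^2\left[(\partial_{\tilde t}\zeta)^2-c_s^2(\nabla\zeta)^2\right].
\]
Here $\tilde t$ is conformal time. In our variables $z^2$ is a positive constant times $\phi a^2\Omega_K/c_s^2$. For each Fourier mode, the equation of motion implies
\begin{equation}
\frac{d}{d\tilde t}\left[\frac{|\partial_{\tilde t}\zeta_k|^2}{c_s^2}+k^2|\zeta_k|^2\right]=-\frac{2|\partial_{\tilde t}\zeta_k|^2}{c_s^2}\,\frac{d\ln(z^2c_s)}{d\tilde t}.
\end{equation}
Near the fixed point, $\Omega_K$ and $c_s$ are smooth functions of the state, so their $u$ derivatives tend to zero. Hence $(\ln z^2c_s)'\to2s_*/3>0$, and the bracket is non-increasing at late times. The tensor modes are those of General Relativity.

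\begin{result}\label{r4}
Let $n\ge3$, and consider a solution of \eqref{covaction} which approaches the fixed point \eqref{fp}. At late times its scalar perturbation is not a ghost, and has the subluminal sound speed \eqref{cs}. Every inhomogeneous mode of the curvature perturbation stays bounded, with a bound which starts from the same time for all wavenumbers.
\end{result}

\chapter{Conclusion and Discussion}

We set out to decide whether an evolving Brans-Dicke parameter can absorb the vacuum energy, as proposed in \cite{B}. The answer depends on the clocks. With unimodular time alone it cannot, whatever the law, and this turns the objection of \cite{BM} into a general bound. With the scalar field as a second clock it can. The field locks on to $T_\Lambda$ and keeps a fixed share of the total density in kinetic form. Through \eqref{exchange}, the vacuum then loses a fixed fraction of its energy in each Hubble time. Since the locking drives $\phi$ to $\phi_\infty$, the same process sends $\omega$ to infinity. A small $\rho_\Lambda$ and a large $\omega$ thus have a common origin.

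This is not a complete solution of the Cosmological Constant problem. The law \eqref{law} is chosen, and is not derived from a deeper theory. We have treated only flat backgrounds with positive vacuum energy, and no quantum corrections other than constant shifts of that energy. In the range \eqref{params} the attractor is close to de Sitter space, so the relaxation takes many e-folds and dilutes conserved matter.

Result \ref{r3} shows that the dilution can be avoided, but it is a local statement. Its dust couples strongly to the scalar, and we have not studied the perturbations of that model. Result \ref{r4} concerns linear perturbations near the attractor. Far from it, \eqref{cs} can be negative, so the global statement of Result \ref{r2} is made in minisuperspace only.

The natural next step is to find a law which joins the relaxation of Result \ref{r2} to a radiation era, followed by a matter era of the kind found in Result \ref{r3}. Such a law could then be compared with nucleosynthesis and with the growth of structure.

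\end{document}
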